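\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\cT}{{\cal T}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{How to Close the Isospin Quadrilateral:\\
Quark-Mass Effects in $B\to\pi\pi$ Decays beyond
$\pi^0$-$\eta,\eta'$ Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $u$-$d$ quark mass difference turns the isospin triangle that
determines the CKM angle $\alpha$ into a quadrilateral, and it lets QCD
penguins contribute to $B^+\to\pi^+\pi^0$. Existing model-independent
analyses control only the part of these effects due to
$\pi^0$-$\eta,\eta'$ mixing, although the rest is expected to be as
large. We obtain both effects in the heavy-quark limit, with all terms
linear in $m_d-m_u$ included, and without flavor SU(3) or mixing angles.
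Up to a hard-spectator term, the fourth side of the quadrilateral is
given by the isospin asymmetry of $B\to\pi\ell\nu$ at $q^2=0$, so that a
double ratio of rates restores the triangle. The induced penguin is fixed
by one form-factor asymmetry and three local matrix elements of the
$\pi^0$, one of which follows from the QCD pion mass splitting. Apart from
small annihilation terms, the errors of these relations are suppressed both
by SU(3) breaking and by $\alpha_s$ or $\Lambda/m_b$. An estimate with
lattice input indicates that the previously omitted terms cancel most of
the mixing contribution. The induced penguin then shifts the solution near
$83^\circ$ by $(-0.05\pm0.25)^\circ$.
\end{abstract}

\maketitle

The standard model traces all CP violation in quark decays to one phase
of the Cabibbo-Kobayashi-Maskawa (CKM) matrix. This is tested by
comparing the angles of the unitarity triangle with one another and with
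its sides. A disagreement can signal new physics only if the hadronic
error on each angle is known. For
$\alpha\equiv\arg[-V_{td}V_{tb}^*/(V_{ud}V_{ub}^*)]$ that error is set by
isospin violation.

The time-dependent CP asymmetry in $B^0\to\pi^+\pi^-$ measures an angle
$\alpha_{\rm eff}$, which differs from $\alpha$ because of penguin
amplitudes. Gronau and London showed that the difference can be read off
from two isospin triangles, one for $B\to\pi\pi$ and one for
$\bar B\to\pi\pi$, which share a base~\cite{GL90}. Belle~II has now also
measured the mixing-induced asymmetry in $B^0\to\pi^0\pi^0$. Its analysis
reaches a precision of about $4^\circ$ and neglects isospin violation,
which it puts at $1^\circ$ to $2^\circ$~\cite{BelleII}.

The dominant electroweak penguins shift $\alpha$ by a calculable
amount~\cite{EWP}. The quark mass difference is harder to treat. Gardner
showed that it deforms the triangles into quadrilaterals and induces a
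$\Delta I=3/2$ strong penguin, and found large effects in naive
factorization~\cite{G99}. Gronau and Zupan treated $\pi^0$-$\eta,\eta'$
mixing with flavor SU(3). They found that it rescales the base of each
triangle by $1-e_0$, with $e_0=0.016\pm0.003$, and they bounded the shift
of $\alpha$ due to the relative rotation of the bases by
$1.4^\circ$~\cite{GZ05}. Belle data have lowered this bound to
$0.97^\circ$~\cite{Belle15}, and mixing has been included in global
fits~\cite{CDDN}. Gardner later used QCD factorization to express the
rescaling through mixing angles and $B\to\eta^{(\prime)}$ form
factors~\cite{G05}; that is the closest precursor of our first result.
These analyses leave out the \emph{direct} terms, that is, the dependence
of the decay matrix elements themselves on $m_d-m_u$. Gronau and Zupan
noted that these terms reside in form factors and distribution amplitudes
and should be of order 1\%, like the mixing~\cite{GZ05}. The most recent
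study we know of also gives only their order of magnitude~\cite{GLN}.

Here we treat mixing and direct terms together. We work with physical
pions throughout, so that the $\eta$ and $\eta'$ never appear. Our results
are Eqs.~(\ref{xi}) and (\ref{kappa}) for the two isospin-violating
parameters, and Eq.~(\ref{errors}) for their accuracy. We keep terms of
first order in $m_d-m_u$. At this order the electroweak penguin shift is
additive, and we omit it. We do not treat photon corrections.

We begin with what follows from isospin alone. Let $A_{+-}$, $A_{00}$, and
$A_{+0}$ be the amplitudes for $B^0\to\pi^+\pi^-$, $B^0\to\pi^0\pi^0$, and
$B^+\to\pi^+\pi^0$, normalized so that their squared moduli are the rates.
Let $\bar A_f$ be their CP conjugates. Removing the weak phase of the tree
amplitude from each, we write
\begin{equation}
A_f=T_f-e^{i\alpha}P_f\,,\qquad \bar A_f=T_f-e^{-i\alpha}P_f\,,
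\end{equation}
where $T_f$ is the term proportional to $V_{ub}^*V_{ud}$ and $P_f$ the
term proportional to $V_{tb}^*V_{td}$. Then
$2\alpha_{\rm eff}=2\alpha+\arg(\bar A_{+-}/A_{+-})$. The fourth side of
the quadrilateral is
\begin{equation}
W\equiv\sqrt2A_{+0}-A_{+-}-\sqrt2A_{00}\,.
\end{equation}
It vanishes for transitions with $\Delta I\le3/2$. The mass difference is
an isovector, so one insertion of it reaches $\Delta I=5/2$ only from the
$\Delta I=3/2$ tree operator~\cite{GM02}. Hence $W$ has the same weak
phase as the leading term of $A_{+0}$. Acting with the $\Delta I=1/2$
penguin operators, the same insertion makes $P_{+0}$ nonzero. All
first-order effects on the isospin analysis are therefore contained in two
CP-even numbers $\xi$ and $\kappa$, defined by
\begin{equation}
A_{+-}+\sqrt2A_{00}=\sqrt2\,(1-\xi)\,A_{+0}\,,\qquad
\sqrt2P_{+0}=2\kappa\,P_{+-}\,.
\label{def}
\end{equation}
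The first relation also holds for the $\bar A_f$, with the same $\xi$.
If the singlet penguin is dropped, the treatment of Ref.~\cite{GZ05}
corresponds to $\xi=\kappa=e_0$.

To compute $\xi$ and $\kappa$ we use the factorization formula for
charmless decays~\cite{BBNS,SCET}, including its extension to
flavor-singlet operators~\cite{singlet}. It states the following, up to
corrections of order $\Lambda/m_b$. The amplitude is a sum over the two
ways of choosing which pion absorbs the spectator quark; the other pion is
said to be emitted. Each term is the convolution of a short-distance
kernel with a $B\to\pi$ matrix element $X$ and a vacuum-to-pion matrix
element $Y$. The kernels do not depend on the light quark masses. Here $Y$
is the light-cone distribution amplitude, normalized to the decay
constant. The pair $X=(F,J)$ consists of the QCD form factor $F=f_+(0)$
and the nonlocal form factors $J$ of spectator scattering, which begin at
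$O(\alpha_s)$. As is customary, we also keep the scalar penguin, which is
formally a power correction but is numerically large. Then $Y$ includes
the distribution amplitude of the pseudoscalar density. We take $X$ and
$Y$ between physical states, so they contain the mixing, the direct terms,
and the full dependence on $m_s$.

Let $X_{qq'}$ refer to a spectator $q$ and a transition
$\bar b\to\bar q'$. Thus $X_{du}$ describes $B^0\to\pi^-$ and $X_{ud}$
describes $B^+\to\pi^+$. We define $X_{uu}$ as $\sqrt2$ times the
$B^+\to\pi^0$ matrix element, and $X_{dd}$ as $-\sqrt2$ times the
$B^0\to\pi^0$ one. For the emitted pion, $Y_+$ refers to the $\pi^+$. We
define $Y_u$ and $Y_d$ as $\sqrt2$ and $-\sqrt2$ times the $\pi^0$ matrix
elements of the $\bar uu$ and $\bar dd$ operators. Finally, $Y_0$ is
$\sqrt2$ times the $\pi^0$ matrix elements of the flavor-singlet quark and
gluon operators; it is of first order in $m_d-m_u$.

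QCD is invariant under the exchange $u\leftrightarrow d$ if the sign of
$m_d-m_u$ is reversed with it. The exchange takes
$X_{uu}\leftrightarrow X_{dd}$, $X_{du}\leftrightarrow X_{ud}$, and
$Y_u\leftrightarrow Y_d$. With $X$ and $Y$ now denoting the isospin-limit
values, we therefore have, to first order,
\begin{align}
X_{uu}&=X+x_1\,, & X_{du}&=X+x_2\,, & Y_u&=Y+y_0\,,\nonumber\\
X_{dd}&=X-x_1\,, & X_{ud}&=X-x_2\,, & Y_d&=Y-y_0\,,
\label{cs}
\end{align}
and $Y_+=Y+y_1$. Combining the exchange with charge conjugation shows that
$y_1$ is odd under the interchange of the quark and antiquark momentum
fractions. Its integral thus vanishes.

There are four flavor structures: color-allowed ($\cT$), color-suppressed
($\cC$), penguin ($\cP$), and singlet penguin ($\cS$). Each is a bilinear
functional of $X$ and $Y$, and we include the CKM factors in it.
Collecting terms gives
\begin{subequations}
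\label{amps}
\begin{align}
A_{+-}&=(\cT+\cP)[X_{du},Y_+]\,,\\
\sqrt2A_{00}&=\cC[X_{dd},Y_u]-\cP[X_{dd},Y_d]+\cS[X_{dd},Y_0]\,,\\
\sqrt2A_{+0}&=(\cT+\cP)[X_{uu},Y_+]+\cC[X_{ud},Y_u]
-\cP[X_{ud},Y_d]+\cS[X_{ud},Y_0]\,.
\end{align}
\end{subequations}
Every emitted pion in the last line occurs, with the same functional, in
one of the first two lines. Only differences of $B\to\pi$ matrix elements
therefore survive in $W$, and by Eq.~(\ref{cs}) these are equal:
\begin{equation}
X_{uu}-X_{du}=X_{ud}-X_{dd}=x_1-x_2\equiv\Delta X\,.
\end{equation}
Since $\Delta X$ is of first order, we may set $Y_+=Y_u=Y_d=Y$ and $Y_0=0$
wherever it appears. The two $\cP$ terms then cancel, and
\begin{equation}
W=(\cT+\cC)[\Delta X,Y]\,,\qquad
\xi=\frac{(\cT+\cC)[\Delta X,Y]}{(\cT+\cC)[X,Y]}\,.
\label{W}
\end{equation}
This holds to all orders in $\alpha_s$ and $m_s$. Isospin violation in the
emitted pion, including its mixing, does not open the triangle.

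The functional in Eq.~(\ref{W}) has the form $KF+H[J]$. The constant $K$
contains all vertex corrections, and $H$ is linear in $J$. Define
$h\equiv H[J]/(KF+H[J])$ and $\delta_J\equiv H[\Delta J]/H[J]$. Then
\begin{equation}
\xi=\delta_F+h\,(\delta_J-\delta_F)\,,\qquad
\delta_F\equiv\frac{F_{uu}-F_{du}}{F}
=\frac{\sqrt2\,f_+^{B^+\pi^0}(0)}{f_+^{B^0\pi^-}(0)}-1\,.
\label{xi}
\end{equation}
The spectator fraction $h$ is of $O(\alpha_s)$, and is about $0.15$ for
the central values of Ref.~\cite{BHL}. The quantity $\delta_F$ is an
observable, because the semileptonic rate at $q^2=0$ is proportional to
$|f_+(0)|^2$. Put $D\equiv A_{+-}+\sqrt2A_{00}$ for the base of the
triangle. With $\xi=\delta_F$, its CP-averaged square in units of the
$B^0$ branching ratio is
\begin{equation}
\tau_{B^0}\,\frac{|D|^2+|\bar D|^2}{2}=\cB(B^+\to\pi^+\pi^0)\,
\left.\frac{d\cB(B^0\to\pi^-\ell^+\nu)/dq^2}
{d\cB(B^+\to\pi^0\ell^+\nu)/dq^2}\right|_{q^2=0}.
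\label{double}
\end{equation}
Ratios of hadronic to semileptonic rates have long served as tests of
factorization~\cite{Bj,BHL}. Here a double ratio replaces the isospin
factor $2\tau_{B^0}/\tau_{B^+}$ of the usual analysis. It requires neither
the mixing angles nor the poorly known singlet form factor of
Ref.~\cite{G05}. The $B^+$ production fraction cancels in it as well. So,
to a large extent, does the $\pi^0$ efficiency, since both $B^+$ decays
give one $\pi^0$ of energy $m_B/2$.

We turn to the penguin. Let $\cP_t$ and $\cS_t$ be the parts of $\cP$ and
$\cS$ that contribute to $P_f$. The last line of Eq.~(\ref{amps}), with
Eq.~(\ref{cs}), gives
\begin{equation}
2\kappa=\frac{\cP_t[X_{uu}-X_{ud},Y]+\cP_t[X,y_0+y_1]+\cS_t[X,Y_0]}
{\cP_t[X,Y]}\,.
\label{kexact}
\end{equation}
At lowest order in $\alpha_s$ the spectator terms are absent and the
kernels do not depend on the momentum fraction. Only the integrals of the
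distribution amplitudes then enter, and $y_1$ drops out. In the notation
of Ref.~\cite{BN03}, $\cP_t[X,Y]\propto Ff_\pi(a_4^c+r_\chi a_6^c)$. The
$a_4^c$ term involves the axial current of the emitted pion and the
$a_6^c$ term its pseudoscalar density. The singlet term involves the
singlet axial current, with coefficient $a_3-a_5$. Define $f^q$ and $G^q$
by
\begin{equation}
\langle0|\bar q\gamma_\mu\gamma_5q|\pi^0\rangle=if^qp_\mu\,,\qquad
\langle0|\bar qi\gamma_5q|\pi^0\rangle=G^q\,,
\end{equation}
and form the ratios
\begin{equation}
\delta_R\equiv\frac{F_{uu}-F_{ud}}{F}\,,\quad
\delta_f\equiv\frac{f^u+f^d}{f^u-f^d}\,,\quad
\delta_G\equiv\frac{G^u+G^d}{G^u-G^d}\,,\quad
\delta_0\equiv\frac{2\sum_qf^q}{f^u-f^d}\,.
\end{equation}
Equation~(\ref{kexact}) becomes
\begin{equation}
\kappa=\tfrac12\left[\delta_R+w\,\delta_f+(1-w)\,\delta_G
+v\,\delta_0\right],
\label{kappa}
\end{equation}
where $w\equiv a_4^c/(a_4^c+r_\chi a_6^c)\approx0.35$ and
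$v\equiv(a_3-a_5)/(a_4^c+r_\chi a_6^c)$, with
$|v|\lesssim0.1$~\cite{BN03}. Spectator scattering and changes in the
shape of $Y$ correct this at $O(\alpha_s)$. All four ratios are matrix
elements of local currents or densities with at most one hadron in each
state, and so can be computed in lattice QCD. Moreover
$\delta_R=\delta_F+(F_{du}-F_{ud})/F$. Once $\delta_F$ is measured, the
rest of $\delta_R$ involves charged pions only.

The ratio $\delta_G$, which has the largest weight among the three
$\pi^0$ matrix elements, is already known. With $\hat m=(m_u+m_d)/2$, the
anomaly-free axial current obeys
\begin{equation}
\partial^\mu(\bar u\gamma_\mu\gamma_5u-\bar d\gamma_\mu\gamma_5d)
=2\hat m\,(\bar ui\gamma_5u-\bar di\gamma_5d)
-(m_d-m_u)(\bar ui\gamma_5u+\bar di\gamma_5d)\,.
\end{equation}
Its $\pi^0$ matrix element gives
$M_{\pi^0}^2=[2\hat m-(m_d-m_u)\delta_G]\,(G^u-G^d)/(f^u-f^d)$. The
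corresponding identity for the $\pi^+$ lacks the $\delta_G$ term. The
ratios $G/f$ of the two pions differ only at $O((m_d-m_u)^2)$, and this
difference enters multiplied by $\hat m$. Up to relative corrections of
order $M_\pi^2/\Lambda^2$, then,
\begin{equation}
\delta_G=\frac{m_d+m_u}{m_d-m_u}\,
\frac{(M_{\pi^+}^2-M_{\pi^0}^2)_{\rm QCD}}{M_\pi^2}
=2\ell_7\,\frac{M_\pi^2}{F_\pi^2}\,\frac{m_d-m_u}{m_d+m_u}\,,
\label{l7}
\end{equation}
where $F_\pi=92$~MeV. This is the relation of Gasser and Leutwyler, and
$\ell_7$ is their two-flavor constant~\cite{GL84}. The lattice result
$\ell_7=(2.5\pm1.4)\times10^{-3}$~\cite{l7a} (see also Ref.~\cite{l7b})
and $m_u/m_d=0.465$~\cite{FLAG} give $\delta_G=0.0039\pm0.0022$. By
contrast, the factorized amplitude of Ref.~\cite{G99} corresponds to
$\delta_G=(m_d-m_u)/(2m_d)\approx0.27$. That value results from applying
the equation of motion to $\bar d\gamma_\mu\gamma_5d$ without the axial
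anomaly, which is known to remove isospin violation of this
size~\cite{GTW}.

Power corrections to $B\to\pi\pi$ amplitudes are not small, so we must ask
how far they can spoil these results. Let
$\rho\equiv(m_d-m_u)/(m_s-\hat m)=0.028$, and send $m_s-\hat m$ to zero at
fixed $\rho$, keeping $m_b$ finite. In this limit the matrix elements are
SU(3) symmetric. The only remaining effect is a rotation of the $\pi^0$
within the octet, by the angle $\sqrt3\rho/4$, so that
\begin{equation}
\pi^0=[(1+\vartheta)\,u\bar u-(1-\vartheta)\,d\bar d
-2\vartheta\,s\bar s]/\sqrt2\,,\qquad \vartheta=\rho/4=0.007\,.
\end{equation}
It follows that $\delta_F=\delta_R=\delta_f=\delta_G=\vartheta$ and
$\delta_0=0$. Thus $\delta_F$ and the right side of Eq.~(\ref{kappa}) both
equal $\vartheta$, whatever $w$ and $v$ may be.

The exact amplitudes in the same limit are given by the flavor-flow
decomposition~\cite{GHLR}. In addition to the tree, color-suppressed, and
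penguin terms $t$, $c$, and $p$, it contains annihilation, exchange, and
penguin-annihilation terms $a$, $e$, and $p_A$. To first order in
$\vartheta$,
\begin{align}
A_{+-}&=t+p+e+p_A\,,\nonumber\\
\sqrt2A_{00}&=c-(1-2\vartheta)\,p-(1+2\vartheta)\,e-p_A\,,\\
\sqrt2A_{+0}&=(1+\vartheta)(t+c)+2\vartheta\,(p+a)\,.\nonumber
\end{align}
Hence $W=\vartheta(t+c)+2\vartheta(a+e)$. Only $p$ and $p_A$ contribute to
$P_f$. Calling their contributions $P_p$ and $P_A$, we have
$\sqrt2P_{+0}=2\vartheta P_p$ and $P_{+-}=P_p+P_A$. Our relations are thus
exact in this limit, except for terms proportional to $a+e$ and $P_A$,
which are themselves power suppressed.

Let $\sigma$ denote the size of SU(3) breaking, including $\eta$-$\eta'$
mixing. Let $\lambda$ denote the relative size of the $O(\alpha_s)$ and
$O(\Lambda/m_b)$ terms omitted from $\xi=\delta_F$ and from
Eq.~(\ref{kappa}). After the annihilation terms are subtracted, the errors
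are linear in $\rho$. They vanish at $\lambda=0$ for every $\sigma$, and
at $\sigma=0$ for every $\lambda$. In a joint expansion they therefore
begin with the product $\sigma\lambda$:
\begin{subequations}
\label{errors}
\begin{align}
\xi&=\delta_F+2\vartheta\,\frac{a+e}{t+c}+O(\rho\sigma\lambda)\,,\\
\kappa&=\tfrac12\left[\delta_R+w\delta_f+(1-w)\delta_G+v\delta_0\right]
-\vartheta\,\frac{P_A}{P_{+-}}+O(\rho\sigma\lambda)\,.
\end{align}
\end{subequations}
The direct terms omitted in Refs.~\cite{GZ05,G05} are of order
$\rho\sigma\sim(m_d-m_u)/\Lambda$. Equation~(\ref{errors}) improves on
that by the factor $\lambda$. Long-distance charm loops do not affect
$\xi$ at all, and enter $\kappa$ only through the last two terms.

The annihilation terms, which those works also neglect, are small. The
rates of $B_s\to\pi^+\pi^-$ and $B_s\to K^+K^-$ give
$|P_A/P_{+-}|\approx0.16$, and that of $B^0\to K^+K^-$ gives
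$|e+p_A|/|t+c|\approx0.09$~\cite{PDG}. We assume $|a+e|/|t+c|\lesssim0.1$.
Each annihilation term is then at most about $0.0015$. Taking also
$|h|\lesssim0.3$ and $|\delta_J-\delta_F|\lesssim0.005$, we assign an
error of $0.002$ to the relation $\xi=\delta_F$.

It remains to convert $\xi$ and $\kappa$ into a value of $\alpha$. Define
\begin{equation}
z\equiv\frac{2P_{+-}\sin\alpha}{T_{+-}+\sqrt2T_{00}}
\simeq\frac{i\,(A_{+-}-\bar A_{+-})}{D}\,,
\end{equation}
which can be read off from the uncorrected triangles. By Eq.~(\ref{def}),
the penguin part of $D$ is $2\kappa P_{+-}$, so that
$\ln(\bar D/D)=2i\kappa z$. If $d^2$ is twice the CP-averaged
$B^+\to\pi^+\pi^0$ rate, the two bases have lengths
\begin{equation}
|D|=d\,[1-\re\xi+\im(\kappa z)]\,,\qquad
|\bar D|=d\,[1-\re\xi-\im(\kappa z)]\,.
\label{bases}
\end{equation}
The law of cosines then yields $\theta=\arg(A_{+-}/D)$ and
$\bar\theta=\arg(\bar A_{+-}/\bar D)$, up to the usual signs, and
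\begin{equation}
\alpha=\alpha_{\rm eff}-\tfrac12(\bar\theta-\theta)-\re(\kappa z)\,.
\label{alpha}
\end{equation}
Note that $\im\xi$ does not enter. Let $\psi=\arg(A_{00}/D)$, and define
$\bar\psi$ likewise. Differentiating $D=A_{+-}+\sqrt2A_{00}$ at fixed
$|A_{+-}|$ and $|A_{00}|$ gives $d\theta=\cot\psi\,d\ln|D|$. The shift
from the uncorrected value $\alpha_0$ is therefore
\begin{equation}
\alpha-\alpha_0=\tfrac12(\cot\bar\psi-\cot\psi)\,\re\xi
+\tfrac12(\cot\bar\psi+\cot\psi)\,\im(\kappa z)-\re(\kappa z)\,.
\label{lin}
\end{equation}

Semileptonic data cannot yet resolve $\delta_F$, and we know of no lattice
calculation of $\delta_R$ or $\delta_f$. We therefore estimate them. This
step, unlike the relations above, needs two further assumptions. First, we
adopt the Okubo-Zweig-Iizuka (OZI) rule, as in Ref.~\cite{Kroll}. The
$u\bar u$ and $d\bar d$ components of the $\pi^0$ then have common weights
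$1+\epsilon_q$ and $-(1-\epsilon_q)$ in all matrix elements, and each
component has a matrix element $g$ that depends on its valence masses.
Second, we interpolate $g$ linearly between a light and a strange valence
quark. Each ratio then equals $\epsilon_q-\rho\,(g_K/g_\pi-1)$, where
$g_K/g_\pi$ is
\begin{equation}
\frac{G_K}{G_\pi}=1.13\,,\quad
\frac{f_K}{f_\pi}=1.19\,,\quad
\frac{F^{BK}}{F^{B\pi}}=1.3\pm0.1\,,\quad
\frac{F^{B_sK}}{F^{B\pi}}=1.1\pm0.1
\end{equation}
for $\delta_G$, $\delta_f$, $\delta_R$, and $\delta_F$, respectively.
The first two values follow from Ref.~\cite{FLAG}, using
$G_K/G_\pi=2\hat mf_KM_K^2/[(m_s+\hat m)f_\pi M_\pi^2]$. The last two are
rounded light-cone sum rule results~\cite{LCSR}. Equation~(\ref{l7}) fixes
$\epsilon_q\approx0.0076$, and so $\delta_f\approx0.002$,
$\delta_R\approx-0.001$, and $\delta_F\approx0.005$. We allow $\pm0.004$
in each for the two assumptions, and we take $|\delta_0|\lesssim0.02$.
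The result is
\begin{equation}
\re\xi=0.005\pm0.006\,,\qquad \re\kappa=0.001\pm0.005\,.
\label{num}
\end{equation}
The error in $\kappa$ is the sum in quadrature of $0.002$ from $\ell_7$,
$0.0014$ from the form factors, $0.003$ from the two assumptions, $0.001$
each from the singlet and annihilation terms, and $0.003$ for the
$O(\rho\sigma\lambda)$ remainder. The last is half the size of the direct
terms. We also allow $\im\kappa=\pm0.003$. These errors are theoretical
estimates, not confidence intervals. Both central values lie well below
$e_0$, because the direct terms oppose the mixing and because the lattice
value of $\ell_7$ is small. The older phenomenological estimate
$\ell_7=7\times10^{-3}$~\cite{Grilli} would raise both by $0.007$.

Table~\ref{tab} gives the resulting shifts for the two solutions nearest
the standard model value. For the solution near $83^\circ$ the induced
penguin moves $\alpha$ by $(-0.05\pm0.25)^\circ$, with direct terms
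included. This may be compared with the 90\% C.L. bound of $0.97^\circ$,
which covers mixing alone~\cite{Belle15}. The larger error now comes from
$\xi$. A measurement of Eq.~(\ref{double}) would reduce its theoretical
part to $0.15^\circ$.

Equation~(\ref{lin}) fails if a triangle is nearly flat, which the data
still allow for the $B^0$ triangle. If the base is shorter than
$|A_{+-}|+\sqrt2|A_{00}|$ by a small fraction $x$, the law of cosines
gives $\theta^2\simeq2\sqrt2\,x\,|A_{00}/A_{+-}|$. An error in $\xi$ then
enters $\alpha$ through its square root. In that case Eqs.~(\ref{bases})
and (\ref{alpha}) must be used without linearization, and the
mixing-induced asymmetry in $B^0\to\pi^0\pi^0$ is needed for a precise
value of $\theta$.

In summary, we have expressed the effect of $m_d-m_u$ on the $B\to\pi\pi$
isospin analysis through form factors and local pion matrix elements, with
mixing and direct terms on the same footing. The quadrilateral can be
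closed with semileptonic data, and the largest part of the emitted-pion
contribution to the induced penguin is fixed by the pion mass splitting.
Up to annihilation terms of order $10^{-3}$, the relations are exact both
in the heavy-quark limit at lowest order in $\alpha_s$ and in the SU(3)
limit. Our numerical values still depend on the OZI rule and on an
interpolation in the quark mass. A measurement of $\delta_F$ and lattice
calculations of $F_{du}-F_{ud}$, $\delta_f$, and $\delta_0$ would remove
that dependence. Photon corrections, which may be comparable to the errors
that remain, must be treated separately.

\begin{table}[t]
\caption{Response of $\alpha$ to $\xi$ and $\kappa$ from Eq.~(\ref{lin}),
and the resulting shifts $\alpha-\alpha_0$. We use rounded world
averages~\cite{PDG}: branching ratios of $5.4$, $1.5$, and $5.3$ in units
of $10^{-6}$ for $\pi^+\pi^-$, $\pi^0\pi^0$, and $\pi^+\pi^0$; CP
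asymmetries $S_{+-}=-0.67$, $C_{+-}=-0.31$, and $C_{00}=-0.25$; and
$\tau_{B^+}/\tau_{B^0}=1.08$. These give $\alpha_{\rm eff}=112.4^\circ$,
$\bar\theta=38.0^\circ$, and $\cot\bar\psi=-0.63$. Experimental errors and
the electroweak penguin shift are not included.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
$\alpha_0$ & $82.9^\circ$ & $103.9^\circ$\\
\hline
$\theta$ & $-21.0^\circ$ & $21.0^\circ$\\
$\cot\psi$ & $1.92$ & $-1.92$\\
$z$ & $0.74-0.09i$ & $0.30-0.09i$\\
$\partial\alpha/\partial\re\xi$ & $-1.28$ & $0.65$\\
$\partial\alpha/\partial\re\kappa$ & $-0.80$ & $-0.18$\\
$\partial\alpha/\partial\im\kappa$ & $0.39$ & $-0.48$\\
\hline
from $\xi$, mixing only ($\xi=0.016$) & $-1.2^\circ$ & $0.6^\circ$\\
from $\kappa$, mixing only ($\kappa=0.016$) & $-0.7^\circ$ & $-0.2^\circ$\\
from $\xi$, Eq.~(\ref{num}) & $(-0.4\pm0.4)^\circ$ & $(0.2\pm0.2)^\circ$\\
from $\kappa$, Eq.~(\ref{num}) & $(-0.05\pm0.25)^\circ$
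 & $(-0.01\pm0.10)^\circ$\\
theory error from $\xi$ if $\delta_F$ is measured & $0.15^\circ$
 & $0.07^\circ$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
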